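\documentclass[twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage[tbtags]{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Near-optimal robust quantum gates with multilevel Josephson
phase qubits by composite adiabatic passages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stark-chirped rapid adiabatic passages (SCRAPs) transfer the
populations of Josephson phase qubits robustly [Nie \emph{et al.},
arXiv:1007.0111], but they leave phases that depend on the pump
strength and the qubit frequency. In this paper, passages through
higher bound states are combined into complete gates. Their error is
at most $\varepsilon$ for all pump strengths and frequency offsets in
fixed intervals. With $n=\ln(1/\varepsilon)$, we show that a time of
order $n$ is necessary and sufficient for the NOT gate, which takes
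five passages, and for the controlled-phase gate. Arbitrary gates take
a time $O(n^{3/2})$ with three levels and independent errors on the
transitions. With four levels and common errors they take
$O(n\ln n)$, up to a fixed phase convention that cancels in every
circuit. The best earlier constructions known to us use two levels and
need a time of order $n^2$, even for the NOT gate. Our time bounds are
asymptotic and are proved for selectively driven transitions.

PACS number(s): 03.67.Lx, 85.25.Cp, 32.80.Qk.
\end{abstract}

\maketitle

\section{Introduction}

Quantum gates in superconducting circuits suffer from two systematic
errors that usually occur together. The pump reaches the sample with an
imperfectly known strength, and the transition frequency is offset from
its nominal value. Adiabatic methods such as the Stark-chirped rapid
adiabatic passage (SCRAP)~\cite{yatsenko} invert populations despite
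both errors. Wei \emph{et al.}~\cite{wei} proposed to build logic gates
from SCRAPs, and Nie, Huang, Shi and Wei~\cite{nie} designed NOT,
Hadamard and iSWAP operations of this kind for flux-biased phase
qubits. The robustness obtained there concerns populations. The two
adiabatic paths also acquire different dynamical phases, which are
omitted from the gate maps of Ref.~\cite{nie} and which depend on both
errors.

Several ways of removing such phases are known. Two equal passages give
a robust phase gate~\cite{torosov}. For a NOT gate one can combine
passages of different lengths~\cite{conolly,hwang}, but the phases then
cancel only in the adiabatic approximation. Adiabatic pulses for
general rotations compensate the offset approximately~\cite{garwood}.
Roos and M{\o}lmer~\cite{roos} obtained arbitrary rotations from
passages through a third level, provided that the qubit splitting and
the ratio of two pumps are known.

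Composite pulses reach any accuracy $\varepsilon$, and their cost can
be compared as a function of $n=\ln(1/\varepsilon)$. For pump errors
alone the optimal length is linear in $n$~\cite{low1,low2}. With both
errors, a linear length is known for the identity~\cite{ur,urproof}.
For gates that change populations, the best scaling we know is
quadratic. Jones~\cite{jones} nested a nine-pulse
sequence~\cite{odedra} into a NOT gate with $9^k$ pulses and an error
of order $3^k$, which means a duration of order $n^2$. For $\pi/2$
rotations there are iterative schemes~\cite{cho} and recent sequences
of fixed order~\cite{tonchev1}. Even for an equal splitting of
populations, with no condition on the phase, the latest sequences use
$(r+1)(r+2)/2+1$ pulses at order $r\le5$~\cite{tonchev2}. This count
reflects the number of Taylor coefficients in two error variables.

In this paper we use the higher bound states of the junction to go
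below the quadratic cost. Our basic idea is to send the two logic
states along different routes on which they collect the same unknown
phases in a different order. This gives a NOT gate with no residual
phase. Flips of this kind reverse the sign of the frequency offset, so
that a whole pulse sequence can be undone in one step. Recursions that
need exact inverses then become available off resonance. We obtain:

(i) the NOT gate in a time $O(n)$, with three levels;

(ii) every single-qubit gate in a time $O(n\ln n)$, up to one fixed
redefinition of the phase of $\ket1$, with four levels whose upper two
transitions have the same errors;

(iii) every single-qubit gate in a time $O(n^{3/2})$, with no such
redefinition, with three levels and independent errors;

(iv) every controlled-phase gate in a time $O(n)$.

A lower bound shows that (i) and (iv) are optimal up to constants, and
that (ii) is optimal up to the factor $\ln n$.

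Section~II defines the model, gives the lower bound, derives
(i)--(iii), and relates them to the flux-biased junction. Section~III
treats two qubits, and Sec.~IV discusses the limits of the results. The
error of a single passage is estimated in the Appendix.

\section{Quantum gates with driven three and four levels}

We consider $d=3$ or $4$ levels, with one pump tone for each adjacent
transition. In the rotating-wave approximation ($\hbar=1$),
\begin{align}
H(t)={}&\sum_{j=0}^{d-1}[e_j+\Delta_j(t)]\,\ket j\bra j\nonumber\\
&+\sum_{j=1}^{d-1}\frac{g_ju_j(t)}{2}
\big(\ket j\bra{j-1}+\mathrm{H.c.}\big).\label{H}
\end{align}
The controls are the Stark shifts $\Delta_j$ and the real envelopes
$u_j$, with $|u_j|\le1$. The pump strengths $g_j$ and the offsets
$\delta_j=e_j-e_{j-1}$ are constant and unknown, subject to
\begin{equation}
0<g_-\le g_j\le g_+,\qquad|\delta_j|\le\delta_{\max}.\label{box}
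\end{equation}
Here $g_-<g_+$, and the intervals need not be small. The constants
implied by $O(\cdot)$, and those denoted by $c>0$, depend only on these
intervals.

As usual for composite pulses, \emph{known} diagonal gates are free,
since they amount to shifting the phases of later tones~\cite{mckay}.
We pump one transition at a time. Up to known diagonal gates we may
then take $\Delta_j=-\Delta_{j-1}=\Delta/2$ on that transition, and no
Stark shift elsewhere. Waiting for a time $t$ gives
$W(t)=\diag(e^{-ie_jt})$. Since $H$ is real and symmetric, playing a
sequence backwards transposes its propagator.

Let $\Pi$ project on the qubit states $\ket0,\ket1$. A sequence with
propagator $\mathcal U$ implements a gate $U$ with error $\varepsilon$
if
\begin{equation}
\min_\zeta\big\|(\mathcal U-e^{i\zeta}U)\Pi\big\|\le\varepsilon
\label{error}
\end{equation}
for all parameters in Eq.~(\ref{box}). This operator norm counts both
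phase errors and leakage. Errors at most add under products, and it
suffices below to reach an error $O(\varepsilon)$.

\subsection{Single passages: dynamical phases and the minimal time}

For a passage we use the pulses
\begin{equation}
u=e^{1-\cosh s},\quad\Delta=\frac{\Delta_0\tanh s}{\rho(s)},\quad
t=L\int_0^s\!\rho(s')\,ds',\label{pulse}
\end{equation}
where $\rho(s)=1/(1+s^2)$, $\Delta_0=\delta_{\max}+g_+$, and
$|s|\le s_0$ with $\cosh s_0=g_+L$. The duration is $\tau<\pi L$. The
amplitude for remaining in the initial level is $O(e^{-cL})$ throughout
the region~(\ref{box}) (see Appendix). Hence, with error $\eta$ and in
a time $\tau=O(\ln(1/\eta))$, the passage acts on
$\{\ket{j-1},\ket j\}$ as
\begin{equation}
-i\,e^{-i(e_{j-1}+e_j)\tau/2}
\begin{pmatrix}0&e^{-i\Phi_j}\\ e^{i\Phi_j}&0\end{pmatrix},
\label{passage}
\end{equation}
and as $W(\tau)$ on the other levels. The phase
$\Phi_j=\Phi(g_j,\delta_j)$ is given by the same function for every
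transition. We write $A$, $B$ and $C$ for the passages on the
transitions $0$--$1$, $1$--$2$ and $2$--$3$. Their time reverses $A^T$,
$B^T$ and $C^T$ have $-\Phi_j$ in place of $\Phi_j$.

A single passage is not a robust NOT gate. In the adiabatic
approximation, $\pm2\Phi$ equals
$\int[g^2u^2+(\delta+\Delta)^2]^{1/2}dt$ up to a constant. Its
sensitivity to $g$ therefore grows as the passage is made slower.

We next bound the duration $T$ of any robust gate, by a continuous-time
analogue of the degree argument of Ref.~\cite{low1}. Let
$p=|U_{10}|^2>0$, and set all $g_j=g$ and $e_j=0$. The propagator is an
entire function of $g$. Whatever the Stark pulses,
$\|\mathcal U(g)\|\le e^{|g|T}$. Consider the entire function
\begin{equation}
h(g)=\mathcal U_{10}(g)\,[\mathcal U_{10}(g^*)]^*-p.
\end{equation}
It satisfies $|h|\le2\varepsilon$ on $[g_-,g_+]$ and
$|h|\le2e^{4g_+T}$ on the circle $|g|=2g_+$. Without a pump there is no
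transition, so $h(0)=-p$. Let $\omega>0$ be the harmonic measure of the
interval, seen from $0$, in the disk slit along that interval. The
two-constants theorem (the maximum principle for $\ln|h|$) gives
$p\le2\varepsilon^\omega e^{4g_+T}$, that is,
\begin{equation}
T\ge\frac{\omega n-\ln(2/p)}{4g_+}.\label{lower}
\end{equation}
Only a population was used, so the bound is independent of phase
conventions.

\subsection{Composite passages: the NOT gate and inverse operations}

The first construction needs much less than Eq.~(\ref{passage}).
Suppose only that, each with error $\eta$,
\begin{align}
A\ket0&=\alpha_0\ket1,&A\ket2&=\alpha_2\ket2,&&\nonumber\\
B\ket0&=\beta_0\ket0,&B\ket1&=\beta_1\ket2,&B\ket2&=\beta_2\ket1,
\label{generic}
\end{align}
where the $\alpha$'s and $\beta$'s are arbitrary unknown phase factors.
Then $A^T\ket1=\alpha_0\ket0$ and $A^T\ket2=\alpha_2\ket2$ with the
same errors. Indeed, $\|A\ket j-\alpha\ket k\|^2$ and
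$\|A^T\ket k-\alpha\ket j\|^2$ both equal
$2-2\,\mathrm{Re}(\alpha^*A_{kj})$. Now apply the five passages
\begin{equation}
N=B\,A^T\,B\,A\,B.\label{NOT}
\end{equation}
The two logic states follow the routes
\begin{align}
&\ket0\xrightarrow{\beta_0}\ket0\xrightarrow{\alpha_0}\ket1
\xrightarrow{\beta_1}\ket2\xrightarrow{\alpha_2}\ket2
\xrightarrow{\beta_2}\ket1,\nonumber\\
&\ket1\xrightarrow{\beta_1}\ket2\xrightarrow{\alpha_2}\ket2
\xrightarrow{\beta_2}\ket1\xrightarrow{\alpha_0}\ket0
\xrightarrow{\beta_0}\ket0.
\end{align}
Both collect the factor $\alpha_0\alpha_2\beta_0\beta_1\beta_2$. The
error is at most $5\eta$ on each state, so $N$ implements $\sigma_x$
with error at most $5\sqrt2\,\eta$. With the pulses~(\ref{pulse}) this
proves (i), and Eq.~(\ref{lower}) shows that the time is optimal.
Dynamical phases, their nonadiabatic corrections and the light shifts
of the spectator levels all cancel in Eq.~(\ref{NOT}).

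We shall also need two operations based on group
averaging~\cite{viola}. Call a unitary \emph{monomial} if it permutes
the levels and multiplies them by phases, known or not.

\emph{Inverting a monomial operation.} The product $\Gamma=BA$ (for
$d=3$) or $\Gamma=CBA$ (for $d=4$) permutes the levels cyclically. For
any diagonal unitary $D$, each level visits all levels once under
$(\Gamma D)^d$, so this operator is a global phase. If $M$ is monomial
and its permutation has order $r$, then $M^r$ is diagonal. Thus
\begin{equation}
D^{-1}\propto(\Gamma D)^{d-1}\Gamma,\qquad
M^{-1}=M^{r-1}(M^r)^{-1}.\label{inverse}
\end{equation}
Up to a global phase, $M^{-1}$ costs a bounded number of passages and
of copies of $M$.

\emph{Removing the spectator phases.} Let a sequence of duration $T$
act only within a set $\mathcal S$ of $r$ adjacent levels. Its
propagator is $\overline W(T)(V\oplus1)$. Here $V$ is the propagator on
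$\mathcal S$ with energies measured from their mean, and $\overline W$
is the free evolution with the $e_j$ in $\mathcal S$ replaced by that
mean. If $\Gamma_{\mathcal S}$ is a product of passages that permutes
$\mathcal S$ cyclically, then
\begin{equation}
\overline W(T)=\prod_{k=0}^{r-1}
\Gamma_{\mathcal S}^{k}\,W(T/r)\,\Gamma_{\mathcal S}^{-k}.
\label{clean}
\end{equation}
By Eq.~(\ref{inverse}), this operator and its inverse need only a
bounded number of passages, and waits of total length $O(T)$. Hence
$V\oplus1$ is available, up to a global phase, with error $O(\eta)$ in
a time $O(T+\ln(1/\eta))$. We call it the \emph{cleaned} sequence.

\subsection{Arbitrary rotations: four levels with common errors}

Let $d=4$, $g_2=g_3$ and $\delta_2=\delta_3=\delta$, so that
$\Phi_2=\Phi_3=\Phi$. The parameters $g_1,\delta_1$ remain arbitrary.
We first work within the triple $\{\ket1,\ket2,\ket3\}$, whose energies
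relative to their mean are $-\delta,0,\delta$.

\emph{Time reversal.} Consider the sequence
\begin{equation}
F=W(2\tau)\,B\,C^T\,B\,C\,W(\tau)\,C.\label{F}
\end{equation}
By Eq.~(\ref{passage}), a state moved by a passage acquires the free
phase of a time $\tau/2$ in each of the two levels. With this rule, let
$t_1$ and $t_3$ be the total times spent in $\ket1$ and $\ket3$. The
three routes are
\begin{equation*}
\begin{array}{l|c|c|c}
\text{route}&\text{signs of }\Phi&t_1&t_3\\ \hline
1\to2\to3&+\,-&7\tau/2&7\tau/2\\
2\to3\to2\to1\to2&+\,-\,-\,+&2\tau&2\tau\\
3\to2\to3\to2\to1&-\,+\,+\,-&5\tau/2&5\tau/2
\end{array}
\end{equation*}
On each route the phases $\Phi$ cancel, and the free phase
$\delta(t_1-t_3)$ vanishes. The factors $-i$ leave one known sign,
which we remove. Thus
$F=\ket1\bra3+\ket2\bra2+\ket3\bra1$, with error $\eta$ in a time
$O(\ln(1/\eta))$.

The map $H\mapsto-FHF$ leaves $\diag(-\delta,0,\delta)$ unchanged. It
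sends a pulse $(u,\Delta)$ on one transition of the triple to the pulse
$(-u,\Delta)$ on the other. Given any sequence $V$ on the triple, form
$\widetilde V$ by playing it backwards with this substitution, and with
each diagonal gate $D$ replaced by $FD^{-1}F$. Then
\begin{equation}
V^{-1}=F\,\widetilde V\,F.\label{reverse}
\end{equation}
This holds for the actual propagator $V$, including all of its
imperfections. Only the two outer flips must be accurate.

\emph{Equal splitting.} We use the recursion of Levitt and
Ernst~\cite{levitt}. Put $p=|\bra1V\ket1|^2$ and $z=2p-1$, and let $S$
multiply $\ket1$ by $i$. Then
\begin{equation}
|\bra1V^{-1}SV\ket1|^2=|1-p+ip|^2=\tfrac12(1+z^2),\label{square}
\end{equation}
so the step $V\mapsto V^{-1}SV$ replaces $z$ by $z^2$. Let $F_k$ be the
sequence~(\ref{F}) with error $\eta_k$, and define
\begin{equation}
V_{k+1}=F_k\widetilde V_kF_k\,S\,V_k.
\end{equation}
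This is again a sequence on the triple. It differs from $V_k^{-1}SV_k$
by at most $2\eta_k$, and so
\begin{equation}
|z_{k+1}|\le z_k^2+8\eta_k.\label{recursion}
\end{equation}

We start from a rectangular pulse without chirp, of length
$t_0=(g_+^2+\delta_{\max}^2)^{-1/2}$. Its transition amplitude has
modulus
\begin{equation}
b=\frac{g}{\sqrt{g^2+\delta^2}}
\sin\frac{t_0\sqrt{g^2+\delta^2}}{2},\label{rect}
\end{equation}
which is bounded away from $0$ and $1$. Hence $|z|$ is bounded away
from $1$, and a fixed number of steps with a fixed small $\eta$ gives
$|z|\le1/4$. Call the result $V_0$, and from there on choose
$\eta_k=2^{-2^{k+1}}/32$. By induction, Eq.~(\ref{recursion}) gives
$|z_k|\le2^{-2^k}/2$. The durations obey
\begin{equation}
T_{k+1}=2T_k+O(2^k),\quad\text{so}\quad T_k=O\big((k+1)2^k\big).
\end{equation}
The flips at the early stages are numerous but short, and each stage
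contributes the same order to the total time. For
$k=\lceil\log_2n\rceil+1$ we obtain a sequence $V$ of duration
$O(n\ln n)$ for which, with error $O(\varepsilon)$,
\begin{equation}
V\ket1\propto\ket\psi=\frac{\ket1+\ket\gamma}{\sqrt2}.
\end{equation}
Here $\ket\gamma$ is an unknown unit vector in the span of $\ket2$ and
$\ket3$.

\emph{Return to the qubit.} By Eq.~(\ref{reverse}) and cleaning, we can
apply on all four levels
\begin{equation}
R(\chi)=Ve^{i\chi\ket1\bra1}V^{-1}=e^{i\chi\ket\psi\bra\psi}.
\label{R}
\end{equation}
The reflection $R(\pi)$ fixes $\ket0$ and maps $\ket\gamma$ to
$-\ket1$. The cleaned passage $\bar A$ fixes $\ket\gamma$ and maps
$\ket1$ to $-ie^{-i\Phi_1}\ket0$. Their product $\Theta=R(\pi)\bar A$
therefore eliminates the unknown vector:
\begin{equation}
\Theta\ket\psi\propto\frac{\ket0+e^{i\mu}\ket1}{\sqrt2},\qquad
\mu=\Phi_1-\frac\pi2.\label{equator}
\end{equation}
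Its inverse $\bar A^{-1}R(\pi)$ is also available. With
$G=\diag(1,e^{i\mu})$ and $\ket+=(\ket0+\ket1)/\sqrt2$, we have on the
qubit
\begin{equation}
\Theta R(\chi)\Theta^{-1}=G\,e^{i\chi\ket+\bra+}\,G^{-1}.
\end{equation}
By the Euler decomposition, every gate is
$U=D_1e^{i\chi\ket+\bra+}D_2$ with known diagonal $D_1$ and $D_2$, and
these commute with $G$. We have thus implemented $GUG^{-1}$ in a time
$O(n\ln n)$, which proves (ii).

The matrix $G$ is the same for all gates, since it is fixed by the one
passage $A$. It commutes with controlled-phase gates, and with
preparation and readout in the logic basis. It therefore drops out of
the outcome probabilities of every circuit built from these operations.

If all three transitions have the same errors, $G$ can be avoided by
storing the qubit in $\ket0$ and $\ket2$. In that case $\Phi_1=\Phi$,
and the cleaned passage $\bar B^T$ maps the state~(\ref{equator}) to
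$(\ket0-\ket2)/\sqrt2$. Using $\bar B^T\Theta$ in place of $\Theta$
gives every gate on this qubit, with no unknown relative phase, in a
time $O(n\ln n)$.

\subsection{Arbitrary rotations: three levels with independent errors}

Now let $d=3$, with $g_1,g_2,\delta_1,\delta_2$ unrelated. Equation
(\ref{reverse}) is no longer available. We can still invert
\emph{two-level sequences}, which pump only the transition $0$--$1$. We
identify such a sequence with its $SU(2)$ matrix $U$, whose upper left
entry is $a$. There are two methods.

\emph{First inverse.} For odd $m$ and $q=e^{2\pi i/m}$, let
\begin{equation}
M(\lambda)=\prod_{k=0}^{m-1}
\big[\diag(\lambda q^k,\lambda^{-1}q^{-k})\,U\big].
\end{equation}
Its trace contains only odd powers of $\lambda$ between $-m$ and $m$.
The substitution $\lambda\to q\lambda$ permutes the factors cyclically
and preserves the trace. Only $\lambda^{\pm m}$ can then occur, and
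$\mathrm{Tr}\,M(1)=2\,\mathrm{Re}\,a^m$. The Cayley--Hamilton theorem
gives
\begin{equation}
\|M(1)^2+1\|\le2|a|^m.\label{chambers}
\end{equation}
Deleting the rightmost $U$ from $-M(1)^2$ yields $U^{-1}$ with error
$2|a|^m$. The result is itself a two-level sequence, with $2m-1$ copies
of $U$. This is the trace argument of Chambers~\cite{chambers}, applied
to sequences of the type introduced in Ref.~\cite{ur}.

\emph{Second inverse.} In $SU(2)$, $U^{-1}=\sigma_yU^T\sigma_y$. The
gate $N$, combined with a known diagonal gate, is a monomial operation
$N_y$ that acts on the qubit as $\sigma_y$, up to a phase. Hence
\begin{equation}
U^{-1}\oplus1=N_y\,(U^T\oplus1)\,N_y^{-1}.\label{second}
\end{equation}
If $U$ lasts a time $T$, this costs $O(T+\ln(1/\eta))$ for an error
$O(\eta)$. The result is not a two-level sequence, so we use this
method only at the outer stage below.

We need two products, each of fewer than $2m$ factors $U^{\pm1}$ with
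known diagonal gates in between.

(a) Iterating Eq.~(\ref{square}) $\lceil\log_2m\rceil$ times reduces
the population imbalance from $|z|$ to at most $|z|^m$.

(b) The second product turns a symmetric $U$ into $i\sigma_x$, with a
definite phase relative to $\ket2$. It follows the polynomial method of
Ref.~\cite{low2}, in the form of Theorem~1 of Ref.~\cite{wang}. That
theorem states the following for odd $\ell$. Let $P$ be an odd complex
polynomial of degree $\ell$. Let $Q$ be an even real polynomial of
degree $\ell-1$ with positive leading coefficient, such that
$|P(x)|^2+(1-x^2)Q(x)^2=1$ on $[-1,1]$. Put $b=\sqrt{1-x^2}$ and
$\Sigma=x+ib\sigma_x$. Then there are phases
$\phi_j=\phi_{\ell-j}$ such that
\begin{equation}
e^{i\phi_0\sigma_z}\prod_{j=1}^{\ell}
\big(\Sigma\,e^{i\phi_j\sigma_z}\big)=
\begin{pmatrix}P&ibQ\\ ibQ&P^*\end{pmatrix}.\label{qsp}
\end{equation}

We take $\ell=2m-1$, with $m$ odd, and
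\begin{equation}
bQ=f(b)=c_m\int_0^b(1-s^2)^{m-1}ds,\qquad f(1)=1.
\end{equation}
Then $Q$ has the required degree, parity and sign. The quantity $1-f^2$
is a polynomial of degree $2m-1$ in $y=x^2$. It has the sign of $y$,
because $f>1$ for $y<0$, $0\le f\le1$ for $0\le y\le1$, and $f$ is
imaginary for $y>1$. It therefore equals $y|P_1(y)|^2$ for a polynomial
$P_1$ of degree $m-1$, and $P=xP_1(x^2)$ meets the remaining
conditions.

Since $\int_0^1(1-s^2)^{m-1}ds\ge1/m$, we have $c_m\le m$ and
$1-f\le mx^{2m}$. The matrix~(\ref{qsp}) thus differs from $i\sigma_x$
by
\begin{equation}
\sqrt{2(1-f)}\le\sqrt{2m}\,|x|^m.\label{qsperror}
\end{equation}
A symmetric $U\in SU(2)$ with off-diagonal entries $ib$, $b>0$, can be
written as $U=\Lambda\Sigma\Lambda$. Here $x=|a|$, and $\Lambda$ is an
unknown diagonal element of $SU(2)$. Also
$\sigma_zU^{-1}\sigma_z=\Lambda^{-1}\Sigma\Lambda^{-1}$. Substitute
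these two matrices alternately for $\Sigma$ in Eq.~(\ref{qsp}),
starting with $U$. The inner factors $\Lambda$ cancel, and the outer
ones are harmless since $\Lambda\sigma_x\Lambda=\sigma_x$. The product
is therefore $i\sigma_x$ with the error~(\ref{qsperror}). As $m$ is odd
and the phases are palindromic, it has the form $Y^TUY$.

We now apply each of (a) and (b) in two stages.

At the inner stage $U$ is the rectangular pulse~(\ref{rect}) with
$u=-1$. It is symmetric, has $b>0$, and has $|a|$ and $|z|$ bounded
away from $1$. We realize every $U^{-1}$ by Eq.~(\ref{chambers}). In
(b) we realize $Y$ in this way and obtain $Y^T$ by playing the same
pulses backwards, as in Ref.~\cite{luy}, so that the product is exactly
symmetric. For large $m$ we get two-level sequences of duration
$O(m^2)$. The first has $|z|\le e^{-cm}$. The second is within
$e^{-cm}$ of $i\sigma_x$, so it has $b>0$ and $|a|\le e^{-cm}$.

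At the outer stage these two sequences take the place of $U$ in (a) and
(b), respectively. Every factor is cleaned, and every inverse is
realized by Eq.~(\ref{second}), with $\eta=\varepsilon/m$. The error is
now $O(\sqrt m\,e^{-cm^2}+\varepsilon)$. It is $O(\varepsilon)$ for a
suitable $m=O(\sqrt n)$, and the duration is
\begin{equation}
O\big(m\,(m^2+n)\big)=O(n^{3/2}).
\end{equation}

Product (a) prepares $\ket\psi=(\ket0+e^{i\mu}\ket1)/\sqrt2$ from
$\ket1$, with an unknown $\mu$. Its inverse is a product of the same
kind. Equation~(\ref{R}) then gives
$R(\chi)=Ge^{i\chi\ket+\bra+}G^{-1}\oplus1$, with
$G=\diag(1,e^{i\mu})$. Product (b) allows us to remove $G$. Indeed,
\begin{equation}
(i\sigma_x\oplus1)\,R(\pi)=\diag(-ie^{i\mu},-ie^{-i\mu},1).
\end{equation}
Removing the factors $-i$ and conjugating by the passage $B$ gives
$D_\mu=\diag(e^{i\mu},1,e^{-i\mu})$. On the qubit this is $G^{-1}$ up
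to a global phase, and $D_\mu^{-1}$ follows from Eq.~(\ref{inverse}).
Hence $D_\mu R(\chi)D_\mu^{-1}$ implements $e^{i\chi\ket+\bra+}$. The
Euler decomposition completes the proof of (iii).

\subsection{Physical implementation with a flux-biased junction}

In the circuit of Ref.~\cite{nie}, the microwave current and the
chirping current both couple to the junction phase. The full
Hamiltonian is real in the basis of the undriven states, so a reversed
current waveform gives the transposed propagator. The cancellation in
Eq.~(\ref{NOT}) therefore holds for the junction itself, without the
rotating-wave approximation or a truncation of the spectrum. Any two
reproducible SCRAPs that perform the transfers~(\ref{generic}) with
error $\eta$ yield a NOT gate with error at most $5\sqrt2\,\eta$,
whatever their shapes.

The time bounds do rely on Eq.~(\ref{H}), in which each tone addresses
one transition. Such multilevel control has been demonstrated in phase
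qubits~\cite{neeley}. The junction of Ref.~\cite{nie} has four bound
states and $(\omega_{10}-\omega_{21})/2\pi=641$~MHz. The pump strengths
and the sweep range must be small on this scale. The
pulses~(\ref{pulse}) have a sweep range $O(\ln^2n)$. If the range must
stay fixed, one can set $\rho=1$. A passage then lasts $O(n\ln n)$, and
each of our time bounds gains at most a factor $\ln n$.

A gain error of the shared microwave line and an offset of the shared
frequency reference affect all transitions equally. This is the setting
of (ii). A flux offset shifts them unequally, in the ratio
$0.027:0.035$ for the two lowest transitions of that junction. This
case is covered by (i) and (iii).

\section{Two-qubit gate operations by composite passages}

Consider two circuits, each described by Eq.~(\ref{H}) with its own
unknown parameters. They are joined by a switchable
coupler~\cite{bialczak}. We use the resonance between $\ket{11}$ and
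$\ket{02}$~\cite{strauch}, which we model by
\begin{equation}
H_c(t)=\tfrac12Jv(t)\big(\ket{02}\bra{11}+\mathrm{H.c.}\big),
\quad|v|\le1.
\end{equation}
The strength $J$ is unknown within a fixed positive interval, and known
local diagonal gates are again taken to be free. The offset of this
resonance is at most $2\delta_{\max}$. The pulses~(\ref{pulse}), with
the corresponding bounds, give a monomial operation $K$ in a time
$O(n)$. It exchanges $\ket{11}$ with $\ket{02}$, and changes only the
phases of $\ket{00}$, $\ket{01}$ and $\ket{10}$.

Let $D_\chi$ multiply level $\ket2$ of the second circuit by
$e^{i\chi}$. On the four logic states,
\begin{equation}
K^{-1}D_\chi K=\diag(1,1,1,e^{i\chi}),\label{cphase}
\end{equation}
whatever the phases in $K$.

To realize $K^{-1}=K(K^2)^{-1}$, we must invert a diagonal unitary $D$
of both circuits. Let $\Gamma_1$ be the cyclic operation $\Gamma$ on
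the first circuit while the second waits. Let $\Gamma_2$ be $\Gamma$ on
both circuits at once. For each level of the second circuit,
$(\Gamma_1D)^d$ is a pure phase on the first. Hence
$(\Gamma_1D)^d=1\otimes D'$ with $D'$ diagonal, and
\begin{equation}
\big[\Gamma_2(\Gamma_1D)^d\big]^d\propto1.
\end{equation}
Deleting the rightmost $D$ gives $D^{-1}$. The number of passages is
bounded, which proves (iv).

This time is optimal when $e^{i\chi}\ne1$. The combination
$\mathcal U_{00,00}\mathcal U_{11,11}-
\mathcal U_{01,01}\mathcal U_{10,10}$ is entire in $J$ and bounded by
$2e^{|J|T}$. It vanishes at $J=0$, where the propagator is a tensor
product. On the allowed interval its modulus must be
$|e^{i\chi}-1|+O(\varepsilon)$. The proof of Eq.~(\ref{lower}) applies
with this combination in place of $\mathcal U_{10}$.

Every two-qubit gate is a product of single-qubit gates and at most
three controlled-$Z$ gates~\cite{vidal}. A circuit that has to wait for
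its partner is protected by $[\Gamma W(t)]^d\propto1$. Therefore the
iSWAP gate considered in Ref.~\cite{nie}, and any other two-qubit gate,
takes a time $O(n^{3/2})$ with all phases included. Under the
conditions of (ii) it takes $O(n\ln n)$, with the phase convention $G$
on each qubit.

\section{Discussions and Conclusions}

We have shown that robust population transfers can be turned into a
universal set of robust gates when one or two additional levels are
available. The NOT and controlled-phase gates take a time of order
$\ln(1/\varepsilon)$, which cannot be improved. Arbitrary gates come
within a factor $\ln\ln(1/\varepsilon)$ of this limit for common
errors, and stay below the quadratic cost for independent errors. The
adiabatic estimate, the Levitt--Ernst recursion, group averaging and
the polynomial sequences are established tools. To our knowledge, the
phase-free flips~(\ref{NOT}) and~(\ref{F}), their use for time reversal
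inside a recursion, and the resulting time bounds are new.

The results concern static errors in a closed system. Decoherence, and
the off-resonant action of a tone on the other transitions, set error
floors that we have not analyzed. Only the NOT gate has a small
constant factor. The gate~(\ref{cphase}), for example, takes 42
successive passages as written for $d=3$. We have made no numerical
comparison, and short composite pulses may well be faster at the
accuracies of present experiments.

Three questions remain open. We do not know whether the factor $\ln n$
in (ii) can be removed, whether the exponent $3/2$ in (iii) can be
lowered, or whether a strictly two-level system admits comparable
times.

\section*{APPENDIX}
\setcounter{equation}{0}
\renewcommand\theequation{A\arabic{equation}}

We bound the error of the passage~(\ref{pulse}), for $\rho=1/(1+s^2)$
and for $\rho=1$. The argument is the standard deformation to complex
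time~\cite{joye}, with constants that are uniform in $g$ and $\delta$.

First let $s$ run over the whole real line. In the basis
$(\ket j,\ket{j-1})$, the traceless part of the Hamiltonian gives
\begin{equation}
i\frac{d\Psi}{ds}=\frac L2\begin{pmatrix}Z&X\\ X&-Z\end{pmatrix}\Psi,
\end{equation}
with $X=g\rho\,e^{1-\cosh s}$ and $Z=\delta\rho+\Delta_0\tanh s$. Put
$E=\sqrt{X^2+Z^2}$, and choose $s_1$ with
$\Delta_0\tanh s_1>\delta_{\max}$. Then $|Z|$ is bounded below for
$|s|\ge s_1$, and $X$ is bounded below for $|s|\le s_1$. Hence
$E\ge2E_0>0$ on the real line, with $E_0$ independent of $g$, $\delta$
and $L$.

The functions $X$ and $Z$ and their derivatives are analytic and
uniformly bounded for $|\mathrm{Im}\,s|\le1/2$. There is therefore a
uniform $y_0>0$ such that $\mathrm{Re}\,E^2\ge E_0^2$ for
$|\mathrm{Im}\,s|\le y_0$. In this strip $E$ is analytic and bounded,
and $\mathrm{Re}\,E\ge E_0$. The mixing angle, defined by
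$\tan2\vartheta=X/Z$, satisfies there
\begin{equation}
\vartheta'=\frac{ZX'-XZ'}{2E^2}=O\big(e^{-|\mathrm{Re}\,s|}\big).
\label{decay}
\end{equation}

Let $w(s)=\int_0^sE\,ds'$. Expand $\Psi$ in the upper and lower
instantaneous eigenvectors, with coefficients $v_\pm e^{\mp iLw/2}$.
Then
\begin{equation}
v_+'=\vartheta'e^{iLw}v_-,\qquad v_-'=-\vartheta'e^{-iLw}v_+,
\label{amplitudes}
\end{equation}
and we take $v_-(-\infty)=1$ and $v_+(-\infty)=0$. The function $Z$ has
opposite signs at the two ends, where $X$ vanishes. Thus
$|v_+(+\infty)|$ is the amplitude for remaining in the initial level.

The solution of Eq.~(\ref{amplitudes}) is analytic in the strip, where
\begin{equation}
\mathrm{Im}\,w(x+iy)=\int_0^y\mathrm{Re}\,E(x+iy')\,dy'\label{imw}
\end{equation}
is bounded. By Eq.~(\ref{decay}), the limits of $v_\pm$ as
$x\to\pm\infty$ exist and do not depend on $y$. By Eq.~(\ref{imw}), for
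each $x$ there is a unique $y(x)\in(0,y_0]$ at which
$\mathrm{Im}\,w=E_0y_0$. The slope
$y'(x)=-\mathrm{Im}\,E/\mathrm{Re}\,E$ is uniformly bounded.

We integrate along this curve, and put $\hat v_+=e^{LE_0y_0}v_+$.
Equation~(\ref{amplitudes}) gives $|\hat v_+'|=|\vartheta'||v_-|$ and
$|v_-'|=|\vartheta'||\hat v_+|$. By Gr\"onwall's inequality,
\begin{equation}
|\hat v_+|+|v_-|\le\exp\int|\vartheta'|\,|ds|=O(1).
\end{equation}
Consequently $|v_+(+\infty)|=O(e^{-LE_0y_0})$.

Finally, switch off the pump for $|s|>s_0$. This changes the propagator
by at most
\begin{equation}
g_+L\int_{s_0}^\infty e^{1-\cosh s}ds
\le\frac{g_+L\,e^{1-g_+L}}{\sinh s_0}=O(e^{-g_+L}).
\end{equation}
The evolution for $|s|>s_0$ is now diagonal, and omitting it does not
change any population. The finite pulse thus has an $SU(2)$ propagator
with diagonal entry $|a|=O(e^{-cL})$. Setting the diagonal to zero and
normalizing the other two entries changes this matrix by at most
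$\sqrt2\,|a|$, and gives Eq.~(\ref{passage}).

For $\rho=1/(1+s^2)$ the duration is less than $\pi L$ and
$|\Delta|\le\Delta_0(1+s_0^2)$. For $\rho=1$ the duration is $2Ls_0$
and $|\Delta|\le\Delta_0$. Since $L=O(n)$ and $s_0=O(\ln n)$, these are
the durations and sweep ranges used in the text.

\end{document}
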